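# A short proof of the Bogley–Parker classification of cyclic presentations with positive relators of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogley and Parker classified the presentations $\langle x_i\mid x_ix_{i+j}x_{i+k}x_{i+l}\rangle$ for finiteness and, apart from two cases, for asphericity. Their proof rests on the relative asphericity classifications of Baik–Bogley–Pride and Aldwaik–Edjvet. We replace both by a short application of Euler's formula with explicit weights, and we shorten the rest of the argument. Machine computation is needed only for two specific finite groups.

## 1. Statements and background

Let
$$\mathcal P=\langle x_0,\dots,x_{n-1}\mid x_ix_{i+j}x_{i+k}x_{i+l}\ \ (0\le i<n)\rangle,$$
with subscripts modulo $n$. Let $G$ be the group it defines, and let $\theta:x_i\mapsto x_{i+1}$ be the *shift*. Call the shift *free* if no $\theta^i$ with $i\not\equiv0$ fixes a nontrivial element. Consider the following conditions modulo $n$.

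- **(A)** $2k\equiv0$ or $2j\equiv2l$.
- **(B)** $k\equiv2j$ or $k\equiv2l$ or $j+l\equiv2k$ or $j+l\equiv0$.
- **(C)** $l\equiv j+k$ or $l\equiv j-k$.

Put $\gamma=\gcd(n,\,k-2j,\,j-2k+l,\,k-2l,\,j+l)$.

Call two such presentations *equivalent* if their defining words are related by shifts, cyclic permutations, reversal, and multiplication of subscripts by units modulo $n$. Ten equivalence classes, called types, are singled out.

| Type | Representative $(n;j,k,l)$ |
|---|---|
| I5, I10, I16, I20 | $(n;3,6,1)$ with $n=5,10,16,20$ |
| I6′, I6″ | $(6;4,2,3)$, $(6;0,1,2)$ |
| I12, I24 | $(12;1,2,9)$, $(24;1,2,15)$ |
| U24′, U24″ | $(24;3,6,1)$, $(24;1,2,19)$ |

We say that $\mathcal P$ has type $\mathrm I^*$ (or $\mathrm U^*$) if dividing $n,j,k,l$ by their greatest common divisor gives one of the I types (or U types).

A presentation is *combinatorially aspherical* (CA) if $\pi_2$ of its presentation complex is generated, as a $\mathbb ZG$-module, by spheres made of two 2-cells. The following are Theorems A–E of Bogley and Parker [BP].

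**Theorem 1 (asphericity).** *If $\mathcal P$ is not of type $\mathrm U^*$, then it is CA if and only if one of the following holds:*

- *(a) (A) and (C) are true;*
- *(b) (B) and (C) are false;*
- *(c) (B) is true, (A) and (C) are false, and $\mathcal P$ is not of type $\mathrm I^*$.*

*If $\mathcal P$ is CA, and $k\not\equiv0$ or $j\not\equiv l$, then $G$ is infinite, torsion-free, and of geometric dimension at most two.*

**Theorem 2 (finiteness).** *$G$ is finite if and only if one of the following holds:*

- *(a) $n=1$;*
- *(b) $\gcd(n,2k)=1$, and either $l\equiv j+k$ and $\gcd(n,j)=1$, or $l\equiv j-k$ and $\gcd(n,l)=1$;*
- *(c) (A) and (B) are true, (C) is false, and $\gamma=1$;*
- *(d) $\mathcal P$ has type I5, I6′ or I6″.*

*In (a) and (b), $G\cong\mathbb Z_4$. In (c), $G$ is solvable. In type I5, $G$ is metacyclic and non-nilpotent of order $220$. Types I6′ and I6″ give nonisomorphic nonsolvable groups of order $4\,088\,448$, each containing $\mathrm{PSL}(3,3)$.*

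**Theorem 3 (shift dynamics).**

- *(i) If $\mathcal P$ is not of type $\mathrm U^*$, then it is CA if and only if the shift is free.*
- *(ii) $\mathrm{Fix}(\theta)\ne1$ if and only if either $G$ is finite, or (C) holds and $\gcd(n,2k)=1$. If $G$ is infinite and $\mathrm{Fix}(\theta)\ne1$, then $\mathrm{Fix}(\theta)$ is the cyclically presented group $\langle z_0,\dots,z_{n-1}\mid z_iz_{i+1}\rangle\cong\mathbb Z_2$.*

### Previous work

The only proof I know is that of [BP]. Its difficult case leads to a relator $u^3\alpha u\beta$ over a finite cyclic group. There it invokes the classification of Baik, Bogley and Pride [BBP], supplemented by Aldwaik and Edjvet [AE] for a case with $\langle\alpha,\beta\rangle\cong\mathbb Z_{10}$. It also uses Bogley's transfer and freeness theorems [Bo], and machine computations of orders and centralizers in four groups. Later work on the relators $u^p\alpha u^q\beta$ [AEJ] has exceptional cases when $\alpha=\beta^2$. See [BEW] for a survey.

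### What is new

The statements are those of [BP], and the two U types remain open. The proof is simpler in three ways.

1. Section 3 proves directly all the asphericity previously imported from [BBP] and [AE]. One linear formula for weights handles everything except $\alpha=\beta^2$, and that case needs only the weights $0,1,2$.
2. The ten exceptional types come from a single linear congruence.
3. A count of conjugates replaces the machine search for centralizing elements. Two of the four machine-computed groups are handled by short identities due to Bogley and Williams [BW].

Pictures over free products [Ho] and weight tests [Ge, BPr] are standard methods. The contribution in Section 3 is the choice of weights.

### What is quoted

Besides basic topology and the theory of amalgams, we use three classical facts.

- C(4)–T(4) presentations are CA [Ly, CCH].
- A group of prime order acting cellularly on a finite-dimensional contractible regular complex has connected fixed set (Smith theory; see [Br, §VII.10]).
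- A group whose centre has finite index has finite derived subgroup (Schur).

We also keep two machine computations, which are quoted and not reproved. Both are reported in [BP], and the second is due to G. Williams.

> **(M)** The group $K=\langle t,u\mid t^5,\ u^3t^2ut\rangle$ has order $1100$. The group $L=\langle t,u\mid t^6,\ u^3t^3ut\rangle$ has order $24\,530\,688$, and $L''\cong\mathrm{PSL}(3,3)$.

So the proof is not computer-free. Fact (M) is used only for six of the isolated types, in §4.4. Nothing else from [BP], and no result of [BBP], [AE] or [Bo], is assumed.

## 2. Preliminaries

The *gaps* of $\mathcal P$ are the residues
$$(d_1,d_2,d_3,d_4)=(j,\ k-j,\ l-k,\ -l).$$
They sum to $0$. In terms of gaps:

- (A) says that $d_1+d_2\equiv d_3+d_4$ or $d_2+d_3\equiv d_4+d_1$;
- (B) says that two cyclically adjacent gaps are equal;
- (C) says that two opposite gaps are equal;
- $\gamma$ is the greatest common divisor of $n$ and the differences of the gaps.

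Equivalence amounts to rotating or reflecting the gap sequence, or multiplying it by a unit. So it preserves (A), (B), (C) and $\gamma$. It is realized by substitutions $x_i\mapsto x_{ei}^{\pm1}$, with $e$ a unit, and by inverting or cyclically permuting relators. So it also preserves $G$, the property CA, and the shift action up to an automorphism of $\mathbb Z_n$.

Writing $x_i=a^ixa^{-i}$ gives
$$E=G\rtimes\mathbb Z_n=\langle a,x\mid a^n,\ W\rangle,\qquad W=xa^{d_1}xa^{d_2}xa^{d_3}xa^{d_4}.$$
There is a homomorphism $\chi:E\to\mathbb Z_4$ with $\chi(a)=0$ and $\chi(x)=1$, and it maps $G$ onto $\mathbb Z_4$. Also
$$C_E(a^i)=\mathrm{Fix}(\theta^i)\rtimes\langle a\rangle.$$
Thus the shift fails to be free exactly when some nontrivial element of $\langle a\rangle$ commutes with an element outside $\langle a\rangle$.

The first assertion of the next lemma is a special case of [Bo, Theorem A].

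**Lemma 4.** *If $\mathcal P$ is CA, then the shift is free. If also $k\not\equiv0$ or $j\not\equiv l$, then $G$ is infinite, torsion-free, and of geometric dimension at most two.*

*Proof.* Form $X$ from the universal cover of the presentation complex by identifying 2-cells that have the same boundary circuit. It is simply connected. The quotient map is surjective on $H_2$ and kills every sphere made of two 2-cells. Hence $X$ is contractible. Its squares are embedded, as $\chi$ shows.

Suppose that $i$ has prime order in $\mathbb Z_n$. Then $\theta^i$ acts on $X$, fixes the vertex $1$, and moves every edge there. Each square at $1$ contains exactly one outgoing edge at $1$, so it is moved too. Thus $1$ is an isolated fixed point, and by Smith theory it is the only one. Every nonzero element of $\mathbb Z_n$ has a multiple of prime order, so the shift is free.

Under the extra hypothesis no relator is a proper power. Then $G$ acts freely on $X$, and $X/G$ is a two-dimensional $K(G,1)$. So $G$ is torsion-free and, being nontrivial, infinite. ∎

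When (B) holds, rotate the gaps so that $d_1\equiv d_2$, and put
$$u=xa^{d_1},\qquad \alpha=a^{d_3-d_1},\qquad\beta=a^{d_4-d_1}.$$
Then
$$W=u^3\alpha u\beta,\qquad H:=\langle\alpha,\beta\rangle=\langle a^\gamma\rangle,\qquad m:=|H|=n/\gamma. \tag{1}$$
Now (C) says that $\alpha=1$ or $\beta=1$, and (A) says that $\alpha=\beta^{\pm1}$. A reflection of the gaps interchanges $\alpha$ and $\beta$.

## 3. The main case

**Proposition 5.** *In the situation (1), suppose that $\alpha,\beta\ne1$, that $\alpha\ne\beta^{\pm1}$, and that $m\ge7$. Then the presentation complex of $\mathcal P$ has $\pi_2=0$.*

### 3.1 Pictures

Put $y=u^3$, and treat $y,u,\alpha,\beta$ as four distinct letters, so that $W=y\alpha u\beta$.

A *picture* is a finite nonempty connected 4-valent graph in the sphere with labelled corners. Clockwise round each vertex one reads $W$ (a *positive* vertex) or $W^{-1}$ (a *negative* vertex). The *label* of a region is the cyclic word read anticlockwise round it. We require the following.

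- Every label is a cyclically reduced word, either in $y,u$ (a *white* region) or in $\alpha,\beta$ (a *black* region).
- With at most one exception, every region is *ordinary*: its label equals $1$ in $\langle u\rangle\cong\mathbb Z$ or in $H$.

**Lemma 6.** *If the presentation complex of $\mathcal P$ has $\pi_2\ne0$, then a picture exists.*

*Proof.* Join a circle representing $u$ to a $K(\langle a\rangle,1)$ by an interval $I$. The result $Z_0$ is aspherical, with fundamental group $\langle u\rangle*\langle a\rangle=\langle x\rangle*\langle a\rangle$. Form $Z$ by attaching a 2-cell along $y\alpha u\beta$, a loop that crosses $I$ four times.

The $n$-fold cover of $Z_0$ belonging to the free group on $x_0,\dots,x_{n-1}$ is homotopy equivalent to a wedge of $n$ circles. The lifts of the 2-cell are attached along the relators of $\mathcal P$. So a cover of $Z$ is homotopy equivalent to the presentation complex, and $\pi_2Z\ne0$.

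By transversality, there is an essential map $\phi:S^2\to Z$ that sends finitely many disjoint discs onto the 2-cell by its characteristic map, and sends the rest into $Z_0$. Choose $\phi$ with the fewest discs. There is at least one, since $Z_0$ is aspherical. Outside the discs we may assume that the preimage of the midpoint of $I$ consists of circles and arcs. The discs and arcs form a 4-valent graph with labelled corners, and each arc has a white side and a black side.

Take an innermost component of this graph. All its regions but at most one contain no further discs, so they map into $Z_0$. Their labels are therefore trivial in the free product, and hence in the relevant factor.

If a label had two adjacent mutually inverse letters, an arc would join two oppositely oriented discs at corresponding points. These two discs could be cancelled by a homotopy, contrary to minimality. ∎

Suppose, for a contradiction, that there is a picture with $V$ vertices. It has $2V$ edges, so it has $V+2$ regions, of which at least $V+1$ are ordinary. It is therefore enough to find

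> nonnegative weights $\omega(R)$ on the regions, with total at most $4V$, such that $\omega(R)\ge4$ for every ordinary region $R$.

### 3.2 Linear weights

For a region, let $\lambda$ be the length of its label, and let $\sigma$ be the number of sign changes round the label. The number $\sigma$ is even. For a black region, let $\lambda_\alpha$ and $\lambda_\beta$ count the letters $\alpha^{\pm1}$ and $\beta^{\pm1}$. Given $0\le\varepsilon\le1$ and $\delta$, put
$$\omega=\begin{cases}(1-\varepsilon)\lambda+2\varepsilon\sigma&\text{on white regions},\\[2pt] (1+\varepsilon)\lambda-2\varepsilon\sigma+\delta(\lambda_\alpha-\lambda_\beta)&\text{on black regions}.\end{cases}$$

The total weight is $4V$. Indeed, each vertex has one corner of each of the four kinds. Sign changes occur exactly along edges joining vertices of opposite signs, once on the white side and once on the black side.

An ordinary white label describes a closed walk on $\mathbb Z$ with steps $\pm3,\pm1$ and no backtracking. Its length is even and is not $2$. So $\lambda\ge4$ and $\sigma\ge2$, which gives $\omega\ge4$. Only the black regions remain.

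**Case 1: $\alpha^2=\beta^2$.** Take $\varepsilon=\delta=0$, so that $\omega=\lambda$. The subgroups $\langle\alpha\rangle$ and $\langle\beta\rangle$ have index at most $2$ in $H$, so $\alpha$ and $\beta$ have order at least $4$. Hence $\alpha^2\beta^{\pm1}=\beta^{2\pm1}\ne1$, and likewise $\beta^2\alpha^{\pm1}\ne1$. Also $\alpha\beta^{\pm1}\ne1$. So every ordinary black label has length at least $4$.

**Case 2: $\alpha^2=1$** (or, symmetrically, $\beta^2=1$). Take $\varepsilon=\delta=\frac12$. Every sign change involves a letter $\alpha^{\pm1}$, so
$$\omega=2\lambda_\alpha+\lambda_\beta-\sigma\ge\lambda_\beta\ge0.$$
Suppose that an ordinary label has $\lambda_\beta\le3$. The order of $\beta$ modulo $\langle\alpha\rangle$ is $m/2\ge4$, so $\beta$ has exponent sum $0$ in the label. The label is therefore $\alpha^r$ with $|r|\ge2$, or $\beta\alpha^r\beta^{-1}\alpha^s$ with $r,s\ne0$. In the first case $\omega=2|r|\ge4$. In the second, $\sigma=2$ and $\omega=2|r|+2|s|\ge4$.

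**Case 3: none of $\alpha^2,\ \beta^2,\ \alpha^2\beta^{-2},\ \alpha^2\beta^{-1},\ \beta^2\alpha^{-1}$ is trivial.** Take $\varepsilon=\frac13$ and $\delta=0$, so that $\omega=\frac23(2\lambda-\sigma)\ge0$. If $\omega<4$, then $\lambda\le2$, or $(\lambda,\sigma)$ is $(3,2)$ or $(4,4)$. Up to inversion, the label is then one of
$$\alpha,\quad\beta,\quad\alpha^2,\quad\beta^2,\quad\alpha\beta^{\pm1},\quad\alpha^2\beta^{-1},\quad\beta^2\alpha^{-1},\quad(\alpha\beta^{-1})^2.$$
None of these is trivial in $H$.

Up to interchanging $\alpha$ and $\beta$, only $\alpha=\beta^2$ is left.

### 3.3 The case $\alpha=\beta^2$

We now weight the corners, and let $\omega(R)$ be the sum of the weights of the corners of $R$.

The *context* of a corner is read from the label of its region, or from the inverse label, whichever gives that corner exponent $+1$. We underline the corner itself. Every corner has weight $1$, with these exceptions.

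| Weight | Contexts |
|---|---|
| $2$ | $\alpha^{-1}\underline\beta\beta,\qquad \beta\underline\alpha\beta^{-1}$ |
| $0$ (black) | $\beta^{-1}\underline\alpha\alpha,\qquad \beta^{-1}\underline\alpha\beta$ |
| $0$ (white) | $\underline y\,y,\qquad u\underline y u,\qquad y^{-1}\underline u y^{-1}$ |

**The weights at each vertex sum to at most $4$.** Along an edge one reads two letters on each side. The first white letter and the second black letter lie at one end of the edge, and are consecutive in the cyclic word $W^{\pm1}$. The same holds at the other end for the first black letter and the second white letter. So, up to inverting both words, the possibilities are as follows.

| white side | $yy$ | $yu$ | $yu^{-1}$ | $uy$ | $uu$ | $y^{-1}u$ |
|---|---|---|---|---|---|---|
| black side | $\beta\alpha$ | $\alpha\alpha$ | $\beta^{-1}\alpha$ | $\beta\beta$ | $\alpha\beta$ | $\alpha\beta^{-1}$ |

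By mirror symmetry it suffices to consider a positive vertex. Its two white corners have weight at most $1$ each.

First suppose that its $y$-corner has context $\underline yu$. Then its $\alpha$-corner has context $\alpha\underline\alpha$ and weight $1$. If its $\beta$-corner has weight $2$, then $\underline\beta\beta$ forces $u\underline y$, so the $y$-corner has weight $0$. The sum is thus at most $4$.

Otherwise the $y$- and $\alpha$-corners have contexts $\underline yy$ and $\beta\underline\alpha$, or $\underline yu^{-1}$ and $\beta^{-1}\underline\alpha$. In both cases their combined weight is $2$ if we have $\underline\alpha\beta^{-1}$, and is $1$ if not. So the sum could exceed $4$ only if we had both $\underline\alpha\beta^{-1}$ and $\alpha^{-1}\underline\beta\beta$. These force $y^{-1}\underline uy^{-1}$, so the $u$-corner has weight $0$ and the sum is $4$.

For the regions, view each label as a walk in which positive letters go up and negative letters go down. A *peak* is a change from up to down, and a *valley* is a change from down to up. As labels are reduced, the two steps at a peak or valley use different letters.

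**Ordinary black regions have weight at least $4$.** Let $N$ be the number of steps of weight $0$. The bottom of each is a valley, and these valleys are distinct, so $\sigma\ge2N$. Their tops are $N$ distinct junctions without a sign change. Hence $\lambda\ge\sigma+N\ge3N$, and
$$\omega\ge\lambda-N\ge\tfrac23\lambda.$$
Since $\omega$ is an integer, this settles $\lambda\ge5$.

Let $\lambda\le4$. If $\sigma=0$, then $N=0$ and $2\lambda\ge m\ge7$, so $\omega=\lambda=4$. If $\sigma>0$, substituting $\alpha=\beta^2$ turns the label into $\beta^r$ with $|r|\le5$, and so $r=0$. Up to inversion, the label is then $\alpha^{-1}\beta\beta$, with weights $1,2,1$, or $\alpha\beta\alpha^{-1}\beta^{-1}$, with weights $0,1,2,1$. Both have total weight $4$.

**Ordinary white regions have weight at least $4$.** The label is a closed walk on $\mathbb Z$ with long steps $\pm3$ and short steps $\pm1$. The long step at any peak has context $\underline yu^{-1}$, so it has weight $1$.

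A short step of weight $0$ has context $y^{-1}\underline uy^{-1}$. It therefore joins a valley that is not lowest to a peak that is not highest. So the short steps at a highest peak and at a lowest valley have weight $1$. They are distinct, because the walk has range at least $3$. If there are two or more peaks, we have found four steps of weight $1$.

If there is only one peak, it is highest, and so every short step has weight $1$. We are then done unless there are exactly two short steps. These have opposite signs, as one sees modulo $3$. So the label is $uy^ru^{-1}y^{-r}$ with $r\ne0$. The top step in each of the two runs of long steps has weight $1$, and again $\omega\ge4$.

This completes the proof of Proposition 5. ∎

## 4. Proof of Theorems 1 and 2

The last assertion of Theorem 1 is in Lemma 4. Whenever we claim below that $\mathcal P$ is not CA, we prove that the shift is not free, which suffices by the same lemma.

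### 4.1 Small cancellation

If (B) and (C) are false, the four gaps are distinct. If (A) and (C) are true, the gaps have the form $(d_1,d_2,d_1,d_2)$. In either case the value of a gap determines the value of the next. So two consecutive letters of a cyclic permutation of a relator determine the whole word. Pieces therefore have length at most $1$, and C(4) holds.

Condition T(4) also holds. Among any three words of the symmetrized relator set, two are both positive or both negative, and these do not cancel against each other.

Thus $\mathcal P$ is CA in both cases. When (B) and (C) are false, $G$ is infinite by Lemma 4.

### 4.2 (C) is true

Put $p=j$ if $l\equiv j+k$, and $p=-l$ otherwise. With $u=xa^p$, a cyclic permutation of $W$ is $u^2a^{k-2p}u^2a^{-k-2p}$. Setting $v=u^2a^{k-2p}$, we see that $E$ arises from $\langle a\rangle$ by adjoining two square roots:
$$D=\langle a,v\mid a^n,\ v^2=a^{2k}\rangle,\qquad E=\langle D,u\mid u^2=z\rangle,\quad\text{where } z=va^{2p-k}. \tag{2}$$

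Adjoining a square root $h$ of $g\in Q$ gives the amalgam $Q*_{\langle g\rangle}\langle h\rangle$, in which $\langle g\rangle$ has index $2$ in $\langle h\rangle$. This amalgam is finite exactly when $Q$ is finite and generated by $g$. It is then cyclic of order $2|Q|$.

If (A) is false, then $a^{2k}\ne1$, and this element commutes with $v\notin\langle a\rangle$. So the shift is not free.

The group $D$ is finite exactly when $\gcd(n,2k)=1$. In that case
$$D=\langle a\rangle\times\langle\iota\rangle,\qquad z=\iota a^{2p},\qquad\text{where }\iota=va^{-k}\text{ has order }2. \tag{3}$$
So $E$ is finite exactly when, in addition, $\gcd(n,p)=1$. Then $E\cong\mathbb Z_{4n}$ and $G\cong\mathbb Z_4$. This gives Theorem 2(b), which includes (a).

### 4.3 (B) is true and (C) is false

Use the notation (1), and let $t$ generate $H\ne1$. We have
$$E=\langle a\rangle*_HE_0,\qquad E_0=\langle t,u\mid t^m,\ u^3\alpha u\beta\rangle. \tag{4}$$
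Here $H$ embeds in $E_0$ because it embeds in $E$, and $H\ne E_0$ because $\chi(u)\ne0$. This has two consequences.

**(F1)** *$G$ is finite if and only if $\gamma=1$ and $E_0$ is finite. In that case $E=E_0$.*

**(F2)** *If $E_0$ is finite, the shift is not free.*

The first is immediate from (4). For the second, the presentation shows that $E_0/E_0'$ has order $4m$. All conjugates of $t$ in $E_0$ lie in the coset $tE_0'$, so $|C_{E_0}(t)|\ge4m>|H|$. Since $E_0\cap\langle a\rangle=H$, some element outside $\langle a\rangle$ commutes with $t$.

Suppose that (A) is true, so that $\beta=\alpha^{\pm1}$.

- If $\beta=\alpha^{-1}$, the relation is $\alpha u\alpha^{-1}=u^{-3}$. Hence $u=u^{(-3)^m}$, and $E_0$ is finite and metacyclic.
- If $\beta=\alpha$, the relation is $(u\alpha)^2=u^{-2}$. Hence $u^2$ is central, with finite dihedral quotient. So $E_0$ is solvable, and $E_0'$ is finite by Schur's theorem. As $E_0/E_0'$ is finite, so is $E_0$.

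By (F1) and (F2), $\mathcal P$ is not CA, and $G$ is finite exactly when $\gamma=1$, in which case it is solvable.

If (A) is false and $m\ge7$, then $\mathcal P$ is CA by Proposition 5, and $G$ is infinite by Lemma 4.

### 4.4 (B) is true, (A) and (C) are false, and $m\le6$

The elements $\alpha,\beta$ are nontrivial, they generate $H$, and $\alpha\ne\beta^{\pm1}$. Up to interchanging them and changing the generator $t$, there are six possibilities $(\alpha,\beta)=(t^r,t^s)$. They are listed in the first two columns below.

| $m$ | $(r,s)$ | $(\gamma,\ d\bmod m)$ | Types |
|---|---|---|---|
| 4 | $(2,1)$ | $(4,3)$ | I16 |
| 6 | $(3,2)$ | $(4,5)$ | I24 |
| 5 | $(2,1)$ | $(1,2),\ (2,4),\ (4,3)$ | I5, I10, I20 |
| 6 | $(3,1)$ | $(1,4),\ (1,1),\ (2,5)$ | I6′, I6″, I12 |
| 6 | $(2,1)$ | $(4,3)$ | U24′ |
| 6 | $(4,1)$ | $(4,5)$ | U24″ |

**These presentations are exactly those of types $\mathrm I^*$ and $\mathrm U^*$.** Dividing $n,j,k,l$ by a common factor does not change (A), (B), (C), $m$ or $(r,s)$. So, for this identification, assume that $\gcd(n,j,k,l)=1$.

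After multiplying the gaps by a unit, we have $t=a^{-\gamma}$. The gaps are then $(d,\ d,\ d-r\gamma,\ d-s\gamma)$ for some $d$. They generate $\mathbb Z_n$, so $\gcd(d,\gamma)=1$. They sum to $0$ modulo $n=m\gamma$, so
$$\gamma\mid4,\qquad (4/\gamma)\,d\equiv r+s\pmod m.$$
The third column lists all the solutions.

Each solution gives just one equivalence class. This is clear if $\gamma=1$. If $\gamma>1$, suppose that $d\equiv d'\pmod m$, with both odd. Choose $e\equiv d'/d$ modulo the 2-part of $n$, and $e\equiv1$ modulo its odd part. Multiplication by the unit $e$ fixes $t$ and carries $d$ to $d'$.

Computing the gaps of the ten representatives in Section 1 now gives the last column.

**In the first four rows the shift is not free.** In the first two rows we show, following [BW, §2], that $t$ is conjugate to $u^4$. Then $t$ commutes with a conjugate of $u$, which lies outside $\langle a\rangle$ because $\chi(u)\ne0$.

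In the first row, $t^4=1$ and $t^{-1}=u^3t^2u$. Squaring gives $t^2=u^3t^2u^4t^2u$, and inverting gives $t=u^{-1}t^2u^{-3}$. Hence
$$t^2u^4t^{-2}=u^{-3}t^2u^{-1}=u^{-2}tu^2.$$

In the second row, put $q=u^4$. The relation $u^3t^3ut^2=1$ makes $qt^3$ conjugate to $t^{-2}$, and $t^2q$ conjugate to $t^{-3}$. Hence $(qt^3)^3=1$ and $t^2qt^2=q^{-1}$. Therefore
$$1=qt\,(t^2qt^2)\,t^{-1}(t^2qt^2)\,t=qtq^{-1}t^{-1}q^{-1}t,$$
that is, $qtq^{-1}=t^{-1}qt$.

In the third and fourth rows, $E_0$ is $K$ and $L$ respectively, so (M) and (F2) apply. This completes the proof of Theorem 1.

**The finite groups.** By (F1), finiteness requires $\gamma=1$, that is, $n=m$. This occurs only in types I5, I6′ and I6″. There $E$ is $K$, $L$ and $L$, so $G$ has order $220$, $4\,088\,448$ and $4\,088\,448$ respectively.

The order of $G/G'$ is the absolute value of the circulant determinant
$$\prod_{\zeta^n=1}(1+\zeta^j+\zeta^k+\zeta^l).$$
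This gives $44$, $8$ and $56$ respectively.

In type I5, $G'$ therefore has order $5$. The quotient $G/G'$ has order $44$ and maps onto $\mathbb Z_4$, so it is cyclic. Thus $G$ is metacyclic. It is nonabelian with cyclic abelianization, so it is not nilpotent.

The groups of types I6′ and I6″ have different abelianizations. Each contains $L'$, because $E/G$ is cyclic, and so each contains $L''\cong\mathrm{PSL}(3,3)$. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Part (i) follows from Lemma 4 and Section 4, since in every case found not to be CA we showed that the shift is not free.

For (ii), recall that $\mathrm{Fix}(\theta)\ne1$ exactly when $C_E(a)\ne\langle a\rangle$. If $G$ is finite, the count used for (F2) gives $|C_E(a)|\ge|E/E'|=4n$, so $\mathrm{Fix}(\theta)\ne1$.

Now let $G$ be infinite. In an amalgam $Q*_RQ_1$, an element of $Q$ that is not $Q$-conjugate into $R$ fixes only one vertex of the Bass–Serre tree. Its centralizer therefore lies in $Q$. We apply this to the element $a$.

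*Suppose that (C) is false.* If $\gamma>1$, then $a\notin\langle a^\gamma\rangle$. If (B) also holds, (4) gives $C_E(a)=\langle a\rangle$. In all the remaining cases with $G$ infinite, Section 4 shows that $\mathcal P$ is CA. Since $n>1$, Lemma 4 gives $\mathrm{Fix}(\theta)=1$.

*Suppose that (C) is true and $\gcd(n,2k)>1$.* The first amalgam in (2) gives $C_D(a)=\langle a\rangle$. No $D$-conjugate of $z$ lies in this centralizer, because $\chi(z)=2$. So $a$ is not $D$-conjugate into $\langle z\rangle$, and the second amalgam gives $C_E(a)=\langle a\rangle$.

*Suppose that (C) is true and $\gcd(n,2k)=1$.* As $G$ is infinite, $\gcd(n,p)>1$. By (3), $D$ is abelian and $a\notin\langle z\rangle$, so $C_E(a)=D$. Hence $\mathrm{Fix}(\theta)=D\cap G\cong\mathbb Z_2$. Since $n$ is odd, this is the group $\langle z_0,\dots,z_{n-1}\mid z_iz_{i+1}\rangle$, whose shift is trivial. ∎
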